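\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rRO}{\overline{RO}}
\newcommand{\Emb}{\mathrm{Emb}}

\begin{document}

\title[Realization of geometric weight systems]{Realization of Geometric Weight Systems\\ on Euclidean Spaces and Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

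\begin{abstract}
A smooth action of a compact connected Lie group $G$ on an acyclic manifold has a geometric weight system in the sense of W.-Y. Hsiang. R. Oliver studied which systems occur for $G=SO(3)$. We treat an arbitrary $G$. We show that all weight systems come from linear representations if and only if $G$ is a torus. For the coarser rational weight systems, which record the dimensions of fixed sets of subtori, the same holds if and only if $G$ is a torus or has rank one. The counterexamples are actions on disks. We also determine the weight systems of actions on Euclidean spaces up to a bounded error: once a finite set of irreducible constituents is fixed, they lie in an explicit polyhedral cone and include all lattice points of a translate of that cone. The main tool is an iterated join construction that shrinks the isotropy groups of a contractible $G$-complex.
\end{abstract}

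\maketitle
\tableofcontents

\section{Introduction}
\label{S1}
Geometric weight systems extend the weights of a linear representation to nonlinear actions. They were introduced by W.-Y. Hsiang \cite{Hs71}, and they are a basic tool in the program of W.-C. and W.-Y. Hsiang, which studies actions of compact connected Lie groups on Euclidean spaces, disks and spheres by comparing them with linear actions (see \cite{Hs70}, \cite{Hs75}).

The definition is short. Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, acting smoothly on a manifold $M$ with the integral homology of a point. The group $G$ may have no fixed point, but by Smith theory $M^T$ is nonempty and connected. The \emph{weight system} of $M$ is the multiset of nonzero weights of $T$ on the tangent space at a point of $M^T$. It is $W$-invariant. The cohomological theory of \cite{Hs75} uses a coarser invariant that remembers only the line spanned by each weight. We call it the \emph{rational weight system}. It is equivalent to the function
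\begin{equation}
\label{dimfun}
S\ \longmapsto\ \dim M^S-\dim M^T
\end{equation}
on subtori $S\subseteq T$.

The comparison with linear actions raises two questions. Does every action have the weight system of a representation? If not, which systems occur? Oliver \cite{Ol79} studied these questions for $SO(3)$ and found actions whose weight systems are not linear. His examples pull back to groups having $SO(3)$ as a quotient. They say nothing about simple groups of higher rank, and their rational weight systems are linear, since in rank one there is only one line.

In this paper we answer the first question for every $G$, in both the integral and the rational form. We answer the second for Euclidean spaces, up to a bounded error.

\vspace*{1ex}

\noindent
{\bf Linearity.}
Every nonabelian $G$ acts smoothly on a disk with a weight system that is not linear. If $G$ is nonabelian of rank at least two, the action can be chosen so that even the function \eqref{dimfun} differs from that of every representation (Theorem~\ref{MTh2}). We know of no earlier examples of the second kind. Linear weight systems are in fact rare (Corollary~\ref{rare}). After rescaling, the weights of actions on disks approximate any distribution that is invariant under $W$ and under change of sign (Corollary~\ref{measure}).

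\vspace*{1ex}

\noindent
{\bf The cone of weight systems.}
A weight system determines a virtual representation $\xi$ of $G$, up to trivial summands. For a prime $p$, let $N_p\subseteq N_G(T)$ be the preimage of a Sylow $p$-subgroup of $W$. Smith theory forces the following inequalities:
\begin{equation}
\label{ineq}
\text{every nontrivial irreducible representation of $N_p$ has multiplicity $\ge 0$ in $\xi$.}
\end{equation}
Theorem~\ref{MTh1} is a converse. For each finite set $\Sigma$ of irreducible representations of $G$ there is a single representation $\rho_\Sigma$ with this property: whenever an integral combination $\xi$ of members of $\Sigma$ satisfies \eqref{ineq}, the sum $\xi+\rho_\Sigma$ is the weight system of an action on a Euclidean space.

This is not an exact list. We do not decide which systems within bounded distance of the boundary of the cone occur, and for disks we prove only a sufficient condition. Some correction term is unavoidable (Remark~\ref{sharp}).

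\vspace*{1ex}

\noindent
{\bf Vector bundles over classifying spaces.}
Positivity on $p$-toral subgroups is familiar from homotopy theory. Jackowski and Oliver \cite{JO96} identified the Grothendieck group of vector bundles over $BG$ with the inverse limit of the representation rings of these subgroups, and Theorem~\ref{MTh1} is a geometric counterpart of their result. The plan of producing a smooth action from a vector bundle over a contractible $G$-complex comes from \cite{Ol79}, \cite{Pa89} and \cite{Ol96}. Finite-dimensional $\F_p$-acyclic complexes with $p$-toral isotropy were constructed in \cite{JMO92}. The only deep results that our proofs use about the existence of actions are the theorems of Oliver \cite{Ol76} and of Edmonds and Lee \cite{EL76} on actions without fixed points.

\subsection*{Contents of the paper}
In Section~\ref{S2} we attach a virtual representation to an action, prove \eqref{ineq} and state the realization problem. In Section~\ref{S3} we use joins to build contractible $G$-complexes with small isotropy groups, and we thicken them to manifolds. Section~\ref{S4} treats Euclidean spaces. In Section~\ref{S5} we construct virtual characters of bounded degree with arbitrarily large weights and deduce the results for disks.

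\section{Realization problem}
\label{S2}
Throughout, $G$ is a compact connected Lie group, subgroups are closed, and $H_0$ is the identity component of $H$. Representations are real unless stated otherwise, and their weights are those of the complexification. We write $\hat T$ for the character lattice and identify $R(G)$ with $\Z[\hat T]^W$. Complexification identifies $RO(G)$ with a subgroup of $R(G)$.

\subsection{Smith theory}
A compact Lie group $P$ is \emph{$p$-toral} if $P_0$ is a torus and $P/P_0$ is a $p$-group. The elements of $p$-power order are dense in such a group. We use the following classical fact (see \cite[Chapters III and IV]{Br72}).

\begin{theorem}[Smith]
\label{Smith}
If a $p$-toral group $P$ acts smoothly on an acyclic manifold $M$, then $M^P$ is $\F_p$-acyclic. In particular, it is nonempty and connected.
\end{theorem}

Every $p$-toral subgroup $P\subseteq G$ is conjugate to a subgroup of $N_p$. Indeed, the Euler characteristic of $(G/N_p)^P$ is congruent modulo $p$ to that of $G/N_p$, which is the index of a Sylow $p$-subgroup in $W$.

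\subsection{The tangent class}
The next proposition turns a weight system into a virtual representation. Its proof uses only standard arguments.

\begin{prop}
\label{tangent}
Let $G$ act smoothly on an acyclic manifold $M$. There is a unique $\tau\in RO(G)$ such that $\tau|_P=[T_xM]$ for every prime $p$, every $p$-toral subgroup $P\subseteq G$ and every $x\in M^P$.
\end{prop}

\begin{proof}
Since $M^T$ is connected and stable under $N_G(T)$, the character of $T$ on $T_yM$ does not depend on $y\in M^T$ and is $W$-invariant. It therefore extends uniquely to a real-valued virtual character $\tau\in R(G)$.

Let $x\in M^P$, and let $g\in P$ have $p$-power order. Choose a maximal torus $T'\ni g$ and a point $y\in M^{T'}$. Both $x$ and $y$ lie in the connected manifold $M^g$. Hence the trace of $g$ on $T_xM$ equals its trace on $T_yM$, which is $\tau(g)$. By density, $\tau|_P$ is the character of $T_xM$.

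It remains to show that $\tau\in RO(G)$. Being self-conjugate, $\tau$ is congruent modulo $RO(G)$ to a sum $\tau'$ of distinct complex irreducible representations of quaternionic type. Suppose that $\tau'\neq0$. Choose a summand $V$ whose highest weight $\lambda$ is maximal among those of the summands. Then $\lambda\ne0$, and $\lambda$ has multiplicity one in $\tau'$.

Let $P$ be the $2$-toral group generated by $T$ and a lift of the longest element $w_0\in W$. As $V$ is self-dual, $w_0\lambda=-\lambda$. The weight spaces of $\lambda$ and $-\lambda$ in $V$ thus span an irreducible complex representation $U$ of $P$. The invariant symplectic form of $V$ is nondegenerate on $U$, so $U$ is of quaternionic type. It follows that $U$ has even multiplicity in every element of $RO(P)$. But $\tau'|_P\in RO(P)$, because $M^P\ne\emptyset$, and $U$ has multiplicity one in $\tau'|_P$. This contradiction shows that $\tau'=0$.
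\end{proof}

For a compact Lie group $H$, put $\rRO(H):=RO(H)/\Z\cdot1$. This is the free abelian group on the nontrivial irreducible representations of $H$. We write $\xi\ge0$ if all coefficients of $\xi$ are nonnegative. Restriction to a subgroup preserves this relation.

\begin{defi}
The \emph{weight system} of $M$ is the image of $\tau$ in $\rRO(G)$. An element $\xi\in\rRO(G)$ is \emph{linear} if $\xi\ge0$. It is \emph{rationally linear} if there is a representation $V$ of $G$ with
$$
\dim\xi^S-\dim\xi^T=\dim V^S-\dim V^T\quad\text{for all subtori } S\subseteq T .
$$
We set $|\xi|:=\dim\xi-\dim\xi^T$.
\end{defi}

Restriction to $T$ is injective on $\rRO(G)$, so this agrees with the definition in the Introduction. The integer $|\xi|$ counts the nonzero weights of $\xi$.

\subsection{Statement of the problem}
Let $\cW_D$, $\cW_E$ and $\cW$ be the sets of weight systems of smooth $G$-actions on disks, on Euclidean spaces and on all acyclic manifolds, respectively. Define
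$$
\cK:=\{\xi\in\rRO(G)\ :\ \xi|_{N_p}\ge0\ \text{ for all primes } p\}.
$$
By Theorem~\ref{Smith} and Proposition~\ref{tangent},
\begin{equation}
\label{chain}
\{\text{linear classes}\}\ \subseteq\ \cW_D\ \subseteq\ \cW_E\ \subseteq\ \cW\ \subseteq\ \cK .
\end{equation}
We consider three questions.
\begin{enumerate}
\item[(W$_1$)] For which $G$ is every element of $\cW$ linear?
\item[(W$_2$)] For which $G$ is every element of $\cW$ rationally linear?
\item[(W$_3$)] How much of $\cK$ is realized by actions?
\end{enumerate}

\section{Contractible complexes with small isotropy}
\label{S3}
In this section $\Gamma$ is a compact Lie group, not necessarily connected. A \emph{$\Gamma$-complex} is a $\Gamma$-CW complex, and a cell $\Gamma/H\times D^n$ is given dimension $n$. We call a $\Gamma$-complex \emph{admissible} if it has countably many cells, finite dimension and finitely many orbit types. The word \emph{contractible} always refers to the underlying space. A \emph{family} is a set of subgroups closed under conjugation and under passing to subgroups.

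\subsection{Joins}
We use three standard facts.
\begin{enumerate}
\item A join of $m$ nonempty CW complexes is $(m-2)$-connected \cite{Mi56}.
\item A smooth $\Gamma$-manifold is a countable $\Gamma$-complex, which is finite if the manifold is compact \cite{Il83}.
\item For subgroups $H,L\subseteq\Gamma$, the manifold $(\Gamma/H)^L$ is a finite union of $N_\Gamma(L)$-orbits \cite[II.5.7]{Br72}. In particular, the $\Gamma$-conjugates of $L$ contained in $H$ form finitely many $H$-conjugacy classes.
\end{enumerate}

\begin{lemma}
\label{join}
Let $\cF$ be a family of subgroups of $H$, and suppose that there is a contractible admissible (resp., finite) $H$-complex with isotropy in $\cF$. Let $L_1,\dots,L_s\in\cF$ and $c\ge0$. Then there is such a complex $Z$ for which every $Z^{L_i}$ is $c$-connected.
\end{lemma}

\begin{proof}
Let $Z_0$ be the given complex, put $Q:=\coprod_iH/L_i$, and consider
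$$
Z_m:=Z_0\ast Q\ast\dots\ast Q\qquad(m\text{ copies of }Q)
$$
with the diagonal action. This space is contractible because $Z_0$ is. Each of its isotropy groups is contained in an isotropy group of $Z_0$ or $Q$, and so lies in $\cF$. Fixed points commute with joins, and $Q^{L_i}\ne\emptyset$. Thus $Z_m^{L_i}$ is $(m-2)$-connected.

We check that $Z_m$ is $H$-homotopy equivalent to an admissible (resp., finite) complex. If $Y$ is such a complex, then $Y\ast Q$ is the homotopy pushout of $Y\leftarrow Y\times Q\to Q$. The space $Y\times Q$ is built from pieces $(H/K\times Q)\times D^n$, where $n$ is bounded and $K$ runs through finitely many conjugacy classes. Each $H/K\times Q$ is a finite $H$-complex by (2), so cellular approximation and induction on $m$ give the claim. The resulting complex maps equivariantly to $Z_m$, so its isotropy also lies in $\cF$. Take $m=c+2$.
\end{proof}

\subsection{Shrinking isotropy groups}
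The next proposition replaces each orbit $\Gamma/H$ by a space $\Gamma\times_HZ_H$, as in the usual transitivity argument for classifying spaces of families. Here the fixed sets of $Z_H$ need not be contractible. The joins of Lemma~\ref{join} supply enough connectivity to lift the attaching maps.

\begin{prop}
\label{replace}
Let $\cF$ be a family of subgroups of $\Gamma$, and let $X$ be an admissible (resp., finite) $\Gamma$-complex. Suppose that every isotropy group $H$ of $X$ has a contractible admissible (resp., finite) $H$-complex with isotropy in $\cF$. Then there are an admissible (resp., finite) $\Gamma$-complex $X'$ with isotropy in $\cF$ and a $\Gamma$-map $\pi:X'\to X$ that is a homotopy equivalence of underlying spaces.
\end{prop}

\begin{proof}
We prove more, by induction on $n=\dim X$. Given $c\ge0$ and a union $\cL\subseteq\cF$ of finitely many conjugacy classes, we arrange in addition that $\pi^L$ is $c$-connected for all $L\in\cL$. The empty complex starts the induction.

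Let $X_{n-1}$ be the $(n-1)$-skeleton. Then $X$ is the homotopy pushout of
\begin{equation}
\label{push}
X_{n-1}\ \xleftarrow{\ \alpha\ }\ O\times S^{n-1}\ \longrightarrow\ O,\qquad O=\coprod_i\Gamma/H_i ,
\end{equation}
where the $H_i$ are taken from a finite list of subgroups. For each $H$ on the list, use (3) and Lemma~\ref{join} to choose a contractible $H$-complex $Z_H$ with isotropy in $\cF$, such that $Z_H^L$ is $c$-connected whenever $L\in\cL$ and $L\subseteq H$. Put
$$
O':=\coprod_i\Gamma\times_{H_i}Z_{H_i},
$$
and let $q:O'\to O$ be the projection. It is a bundle with contractible fibres, hence an equivalence of underlying spaces. For $L\in\cL$, the map $q^L$ is a bundle by (3). Its fibre over $gH_i$ is the fixed set of $g^{-1}Lg$ in $Z_{H_i}$. So $q^L$ is $c$-connected.

Now enlarge $\cL$ by the isotropy groups of $O'$, and replace $c$ by $\max(c,\,n+\dim O')$. Apply the induction hypothesis to $X_{n-1}$ with these data. This gives $\pi_{n-1}:X'_{n-1}\to X_{n-1}$. By the connectivity of $\pi_{n-1}$ on fixed sets, the map $\alpha\circ(q\times\mathrm{id})$ lifts cell by cell, up to $\Gamma$-homotopy, to a $\Gamma$-map
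$$
\alpha':O'\times S^{n-1}\to X'_{n-1} .
$$
We may take $\alpha'$ to be cellular. Define $X'$ to be the homotopy pushout of
$$
X'_{n-1}\ \xleftarrow{\ \alpha'\ }\ O'\times S^{n-1}\ \longrightarrow\ O' .
$$
It is admissible (resp., finite) and has isotropy in $\cF$.

The maps $\pi_{n-1}$, $q\times\mathrm{id}$ and $q$, together with the chosen homotopy, define a $\Gamma$-map $\pi$ from $X'$ to the homotopy pushout of \eqref{push}. Each of the three maps is an equivalence of underlying spaces and is $c$-connected on $L$-fixed sets, for the original $\cL$ and $c$. Both properties pass to homotopy pushouts.
\end{proof}

We apply this to the following known actions.

\begin{theorem}
\label{fpf}
$(a)$ {\rm (Oliver \cite{Ol76})} A compact Lie group with nonabelian identity component acts smoothly on some disk without fixed points.

$(b)$ {\rm (Edmonds--Lee \cite{EL76})} A finite group whose order is divisible by two distinct primes acts smoothly on some Euclidean space without fixed points.
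\end{theorem}

\begin{cor}
\label{small}
$(a)$ There is a finite contractible $G$-complex $X_D$ all of whose isotropy groups have abelian identity component.

$(b)$ There is an admissible contractible $G$-complex $X_E$ each of whose isotropy groups is conjugate to a subgroup of some $N_p$.
\end{cor}

\begin{proof}
Let $\cF$ be the family in question. We construct a complex of the required kind for every subgroup $H\subseteq G$, by induction on the pair $(\dim H,|H/H_0|)$. If $H\in\cF$, take a point.

Suppose that $H\notin\cF$. In case $(a)$, the group $H_0$ is nonabelian. In case $(b)$, the group $H$ is not $p$-toral for any $p$, so either $H_0$ is nonabelian or $|H/H_0|$ has two distinct prime divisors. Theorem~\ref{fpf}, applied to $H$ or to $H/H_0$, gives a contractible $H$-complex without fixed points. It is finite in case $(a)$ and admissible in case $(b)$. Its isotropy groups are proper subgroups of $H$, so the induction hypothesis and Proposition~\ref{replace} apply.
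\end{proof}

\subsection{Thickening}
Equivariant thickening is a standard procedure (see \cite{Ol76}, \cite{Pa89}). We need only a simple version, which we prove for completeness.

\begin{lemma}
\label{thick}
Every admissible $G$-complex $X$ is $G$-homotopy equivalent to an invariant open subset of a representation. If $X$ is finite, it is also $G$-homotopy equivalent to a compact invariant submanifold of codimension zero in a representation.
\end{lemma}

\begin{proof}
The complex $X$ is built in finitely many steps, each of which attaches countably many cells of one type $G/H\times D^n$. It suffices to carry out one step. Let $N$ be an invariant open subset of an orthogonal representation $V$. Let the attaching maps be given by smooth maps $\alpha_i:S^{n-1}\to N^H$, for $i=1,2,\dots$.

Extend $\alpha_i$ to a smooth map $\R^n\to V^H$ with $\alpha_i(x)=\alpha_i(x/|x|)$ for $|x|\ge1$. Choose $\varepsilon_i>0$ so that $N$ contains the $\varepsilon_i$-neighbourhood of $G\cdot\alpha_i(S^{n-1})$. Choose a representation $U$ with a vector $u$ whose isotropy group is $H$. Let $r:\mathcal T\to Gu$ be an invariant tubular neighbourhood of its orbit. For $w\in\mathcal T$ with $r(w)=gu$, put $a_i(w,x):=g\alpha_i(x)$.

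In $V\oplus U\oplus\R^n\oplus\R\oplus\R$, with coordinates $(v,w,x,t,s)$, consider the invariant open sets
\begin{align*}
N_0&:=\{v\in N,\ t>2\},\\
N_i&:=\{w\in\mathcal T,\ \ |v-a_i(w,x)|<\varepsilon_i,\ \ \big|t-|x|^2\big|<\tfrac12,\ \ |s-i|<\tfrac12\}.
\end{align*}
The sets $N_i$ with $i\ge1$ are pairwise disjoint. We have $N_0\simeq_GN$ and $N_i\simeq_GG/H$. On $N_i$, the condition $t>2$ forces $|x|>1$, and hence $v\in N$. Therefore
$$
N_0\cap N_i=N_i\cap\{t>2\}\ \simeq_G\ G/H\times S^{n-1},
$$
and the inclusion of this set in $N_0$ represents the $i$-th attaching map. So $\bigcup_{i\ge0}N_i$ has the required $G$-homotopy type.

For finite $X$, attach one cell at a time and omit the coordinate $s$. Now $N$ is compact, and we take $\alpha_1$ with values in its interior and $\varepsilon_1$ small. Replace $N_0$ by $N\times D\times[2,3]$, where $D$ is a large closed ball in $U\oplus\R^n$. Define $N_1$ using a closed tube, non-strict inequalities and the extra condition $t\le2$. Then $N_1$ meets $N_0$ in its face $t=2$, which lies in the interior of the face $t=2$ of $N_0$. Round the corners of $N_0\cup N_1$ equivariantly.
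\end{proof}

\section{Actions on Euclidean spaces}
\label{S4}
In this section we answer (W$_3$). For a finite set $\Sigma$ of nontrivial irreducible representations of $G$, we write $\Z\Sigma\subseteq\rRO(G)$ for the lattice that it spans and $R_\Sigma$ for the direct sum of its members.

\subsection{Subtracting representations}
Over a complex with small isotropy, one representation can be embedded in another even when no $G$-linear embedding exists.

\begin{prop}
\label{realize}
Let $X$ be a contractible admissible $G$-complex of dimension $d$. There is a representation $V_X$ with the following property. If $\xi\in\Z\Sigma$ and $\xi|_H\ge0$ for all isotropy groups $H$ of $X$, then
$$
\xi+V_X+d\,R_\Sigma\ \in\ \cW_E .
$$
If $X$ is finite, the same holds with $\cW_D$ in place of $\cW_E$.
\end{prop}

\begin{proof}
Let $M_0\subseteq V_X$ be a thickening of $X$ as in Lemma~\ref{thick}, compact if $X$ is finite. Write $\xi=A-B$, where $A$ and $B$ are sums of members of $\Sigma$, and put
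$$
A':=A\ \oplus\ R_\Sigma^{\oplus d}\ \oplus\ \R^{d+\dim B} .
$$
Let $\Emb(B,A')$ be the manifold of linear isometric embeddings, with $G$ acting by conjugation.

Let $H$ be an isotropy group of $X$, and let $\sigma$ be an irreducible representation of $H$ that occurs in $B$. Denote its multiplicities in $A'$ and $B$ by $a_\sigma$ and $b_\sigma$. We claim that
$$
a_\sigma-b_\sigma\ \ge\ d .
$$
For trivial $\sigma$, this follows from the last summand of $A'$. For nontrivial $\sigma$, the multiplicity in $A$ is at least $b_\sigma$, because $\xi|_H\ge0$. Moreover $\sigma$ occurs in $R_\Sigma$, because it occurs in $B$. This proves the claim.

By Schur's Lemma, $\Emb(B,A')^H$ is the product over these $\sigma$ of the Stiefel manifolds of $b_\sigma$-frames in $\mathbb K_\sigma^{a_\sigma}$, where $\mathbb K_\sigma=\mathrm{End}_H(\sigma)$ is $\R$, $\C$ or $\mathbb H$. It is therefore nonempty and $(d-1)$-connected. Extending cell by cell, we obtain a $G$-map $X\to\Emb(B,A')$. Compose it with a $G$-map $M_0\to X$ and approximate the result by a smooth $G$-map $f:M_0\to\Emb(B,A')$.

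The orthogonal complements of the subspaces $f(x)(B)\subseteq A'$ form a smooth $G$-vector bundle over $M_0$. Let $M$ be its total space, or its disk bundle in the compact case. Then $M$ is contractible. At a $T$-fixed point, its tangent representation is the restriction of $V_X+A'-B$. Thus its weight system is $\xi+V_X+dR_\Sigma$.

Finally, multiply $M$ by $\R^6$, or by $D^6$ in the compact case, with trivial action. This does not change the weight system. In the open case the product is diffeomorphic to a Euclidean space by Stallings' theorem \cite{St62}. In the compact case, after rounding corners, it is contractible with simply connected boundary, and so it is a disk by the $h$-cobordism theorem.
\end{proof}

\subsection{The cone of weight systems}
Let $\cK_\Sigma\subseteq\R\Sigma$ be the set of real combinations that satisfy the inequalities \eqref{ineq} for all $p$. We have $N_p=T$ for almost all $p$, and only finitely many irreducible representations of each $N_p$ occur in $R_\Sigma$. Hence $\cK_\Sigma$ is a rational polyhedral cone. It contains the positive orthant.

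\begin{theorem}
\label{MTh1}
There are an integer $d$ and a representation $V$, depending only on $G$, such that for every finite $\Sigma$,
$$
\cW\cap\Z\Sigma\ \subseteq\ \cK_\Sigma
\qquad\text{and}\qquad
\rho_\Sigma+(\cK_\Sigma\cap\Z\Sigma)\ \subseteq\ \cW_E ,
$$
where $\rho_\Sigma:=V+d\,R_\Sigma$.
\end{theorem}

\begin{proof}
The first inclusion is part of \eqref{chain}. If $\xi\in\cK$, then $\xi|_H\ge0$ for every isotropy group $H$ of the complex $X_E$ of Corollary~\ref{small}. So the second inclusion is Proposition~\ref{realize} for $X=X_E$.
\end{proof}

The elements of $\cK_\Sigma$ have nonnegative multiplicities at all nonzero weights. So the linear function $|\xi|$ is positive on $\cK_\Sigma\setminus\{0\}$, and
$$
\Delta_\Sigma:=\{\xi\in\cK_\Sigma\ :\ |\xi|\le1\}
$$
is a compact polytope. We normalize volume so that $\Z\Sigma$ has covolume one.

\begin{cor}
\label{count}
Suppose that $\Sigma$ has $s$ elements and contains the nontrivial constituents of $V$.

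$(a)$ If $\xi\in\Z\Sigma$ lies in the interior of $\cK_\Sigma$, then $k\xi\in\cW_E$ for all large $k$. If $\xi\notin\cK_\Sigma$, then no positive multiple of $\xi$ lies in $\cW$.

$(b)$ The number of $\xi\in\cW_E\cap\Z\Sigma$ with $|\xi|\le t$ is $\mathrm{vol}(\Delta_\Sigma)\,t^s+O(t^{s-1})$. The same holds for $\cW$.
\end{cor}

\begin{proof}
Here $\rho_\Sigma\in\Z\Sigma$. For $(a)$, an interior $\xi$ satisfies $k\xi-\rho_\Sigma\in\cK_\Sigma$ when $k$ is large. For $(b)$, the set being counted lies in $t\Delta_\Sigma$ and contains all lattice points of $\rho_\Sigma+(t-|\rho_\Sigma|)\Delta_\Sigma$.
\end{proof}

\begin{example}
Let $G=SO(3)$, the case treated in \cite{Ol79}. Let $m_j$ be the multiplicity in $\xi$ of the weight $j\ge1$. The irreducible representation of dimension $2j+1$ has coefficient $m_j-m_{j+1}$ in $\xi$. Its zero weight space is the determinant character of $N_2=O(2)$ for odd $j$, and is trivial for even $j$. So $\cK$ is defined by
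$$
m_j\ge0\quad(j\ge1),\qquad m_1-m_2+m_3-\dots\ \ge\ 0 .
$$
The linear classes are those with $m_1\ge m_2\ge\dots\ge0$.
\end{example}

\section{Actions on disks}
\label{S5}
We now answer (W$_1$) and (W$_2$). Fix the finite complex $X_D$ of Corollary~\ref{small}.

\subsection{Characters supported on identity components}
Call $f\in\Z[\hat T]$ a \emph{symmetric system} if it has nonnegative coefficients and is invariant under $W$ and under $\lambda\mapsto-\lambda$. We regard $f$ as a real-valued class function on $G$. Then $2f=f+\bar f$ lies in $RO(G)$. A product of symmetric systems is a symmetric system.

\begin{lemma}
\label{Theta}
There is a symmetric system $\Theta$ with positive constant term that vanishes on $H\setminus H_0$ for every isotropy group $H$ of $X_D$.
\end{lemma}

\begin{proof}
Up to conjugacy, there are only finitely many components $hH_0\ne H_0$ to consider. Fix one, and let $S$ be the identity component of the centralizer of $h$ in $H_0$. Conjugation by $h$ is an automorphism of finite order of the torus $H_0$. Hence every element of $H_0$ has the form $s\cdot h^{-1}aha^{-1}$ with $s\in S$ and $a\in H_0$. Since
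$$
h\cdot s\cdot h^{-1}aha^{-1}=a\,(hs)\,a^{-1},
$$
every element of $hH_0$ is conjugate to an element of $hS$.

The element $h$ centralizes the torus $S$, and $G$ is connected. So $h$ and $S$ lie in a common maximal torus, which after conjugation is $T$. We have $h\notin S$, while some positive power of $h$ lies in $S$. Hence there is $\mu\in\hat T$, trivial on $S$, whose value at $h$ is a root of unity of order $m>1$. The sum $\sum_{j=0}^{m-1}e^{j\mu}$ vanishes on $hS$. Therefore the symmetric system
$$
\prod_{w\in W}\ \Big(\sum_{j=0}^{m-1}e^{jw\mu}\Big)\Big(\sum_{j=0}^{m-1}e^{-jw\mu}\Big)
$$
vanishes on $hH_0$. Let $\Theta$ be the product of these systems over all the components.
\end{proof}

\begin{prop}
\label{blur}
Let $f$ be a symmetric system, and put $\eta:=2\Theta f\in RO(G)$. Then $\eta|_H\ge0$ for every isotropy group $H$ of $X_D$. Consequently there is a representation $\rho$ such that
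$$
k\eta+\rho\ \in\ \cW_D\qquad\text{for all } k\ge0 .
$$
\end{prop}

\begin{proof}
The torus $H_0$ is conjugate into $T$, so $\eta|_{H_0}$ is the character of a representation. Let $\sigma$ be a complex irreducible character of $H$. Since $\eta$ vanishes on $H\setminus H_0$,
$$
\langle\eta,\sigma\rangle_H\ =\ \frac1{[H:H_0]}\,\langle\eta,\sigma\rangle_{H_0}\ \ge\ 0 .
$$
This proves the first claim. For the second, apply Proposition~\ref{realize} to $k\eta$, with $\Sigma$ the set of nontrivial constituents of $\eta$.
\end{proof}

We will mostly use the classes
\begin{equation}
\label{eta}
\eta_\lambda\ :=\ 2\,\Theta\sum_{w\in W}\big(e^{w\lambda}+e^{-w\lambda}\big),\qquad\lambda\in\hat T .
\end{equation}
The weight $\lambda$ occurs in $\eta_\lambda$, because $\Theta$ has positive constant term. The essential point is that the degree
$$
C\ :=\ \dim\eta_\lambda\ =\ 4\,|W|\,\dim\Theta
$$
does not depend on $\lambda$.

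\subsection{The linearity problem}
Recall the following consequence of the representation theory of $\mathfrak{sl}_2$. Let $\alpha$ be a root, and let $\mu$ be a weight of multiplicity $m$ in a representation of $G$. Then
\begin{equation}
\label{string}
\mu-j\alpha\ \text{ has multiplicity at least $m$, for } 0\le j\le\langle\mu,\alpha^\vee\rangle .
\end{equation}

\begin{theorem}
\label{MTh2}
Let $G$ be a compact connected Lie group.

$(a)$ All weight systems of smooth $G$-actions on acyclic manifolds are linear if and only if $G$ is a torus.

$(b)$ They are all rationally linear if and only if $G$ is a torus or has rank one.

\noindent
Whenever one of these properties fails, it fails for an action on a disk.
\end{theorem}

\begin{proof}
If $G$ is a torus, it has a fixed point, so every weight system is linear. If $G$ is nonabelian of rank one, the only subtori are $1$ and $T$. A weight system $\xi$ then has the same function \eqref{dimfun} as the sum of $|\xi|/2$ copies of the adjoint representation. This proves both ``if'' statements.

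Let $G$ be nonabelian, and fix a root $\alpha$. Choose $\lambda\in\hat T$ with
$$
n:=\langle\lambda,\alpha^\vee\rangle\ >\ C .
$$
By \eqref{string}, a representation having the weight $\lambda$ has at least $n$ nonzero weights. Since $|\eta_\lambda|\le C$, the class $\eta_\lambda$ is not linear. So some nontrivial irreducible representation has a negative coefficient in it. With $\rho$ as in Proposition~\ref{blur}, the class
$$
\xi_k:=k\eta_\lambda+\rho\ \in\ \cW_D
$$
also has a negative coefficient when $k$ is large. This proves $(a)$.

Now suppose in addition that $G$ has rank at least two. Then we may choose $\lambda$ primitive in $\hat T$ and linearly independent of $\alpha$. Indeed, take two members $e_1,e_2$ of a basis of $\hat T$ with $\langle e_1,\alpha^\vee\rangle>0$, and put $\lambda=le_1+e_2$ for large $l$. Let $S$ be the identity component of the kernel of $\lambda$. The characters of $T$ that are trivial on $S$ are exactly the integer multiples of $\lambda$.

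We claim that every representation $V$ of $G$ satisfies
\begin{equation}
\label{linineq}
\dim V-\dim V^T\ \ge\ (n+1)\,(\dim V^S-\dim V^T).
\end{equation}
Let $m_a$ be the multiplicity of $a\lambda$ in $V$, so that
$$
\dim V^S-\dim V^T=2\sum_{a\ge1}m_a .
$$
For $a\ge1$ and $0\le j\le n$, the weights $\pm(a\lambda-j\alpha)$ are nonzero and pairwise distinct. By \eqref{string}, each has multiplicity at least $m_a$. Adding these multiplicities gives \eqref{linineq}.

On the other hand, all weight multiplicities of $\eta_\lambda$ and $\rho$ are nonnegative, and $\lambda$ occurs in $\eta_\lambda$. Hence
$$
\dim\xi_k-\dim\xi_k^T\ \le\ kC+\dim\rho,\qquad
\dim\xi_k^S-\dim\xi_k^T\ \ge\ k .
$$
As $n>C$, the class $\xi_k$ violates \eqref{linineq} once $k>\dim\rho$. So it is not rationally linear, which proves $(b)$.
\end{proof}

\begin{remark}
\label{sharp}
For nonabelian $G$, the correction term in Theorem~\ref{MTh1} cannot be omitted, even after passing to multiples. The reason is an observation familiar from \cite{Hs71}. Suppose that no root is a weight of $M$, and let $x\in M^T$. The tangent space $\mathfrak g/\mathfrak g_x$ to the orbit of $x$ has only roots as weights, so it is zero. Thus $G$ fixes $x$, and the weight system is linear.

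Now $\eta_\lambda\in\cK$, as one sees by letting $k\to\infty$ in Proposition~\ref{blur} and using \eqref{chain}. When $\langle\lambda,\alpha^\vee\rangle$ is large, $\eta_\lambda$ is not linear and has no root among its weights. So no positive multiple of it lies in $\cW$.
\end{remark}

\subsection{Typical weight systems}
We end with two quantitative forms of Theorem~\ref{MTh2}. For a finite set $\Sigma$, put
$$
\delta(\Sigma):=\limsup_{t\to\infty}\
\frac{\#\{\xi\in\Z\Sigma\ :\ \xi\text{ linear},\ |\xi|\le t\}}{\#\{\xi\in\Z\Sigma\cap\cW_D\ :\ |\xi|\le t\}} .
$$

\begin{cor}
\label{rare}
Let $G$ be nonabelian and $\varepsilon>0$. There is a finite set $\Sigma_0$ such that $\delta(\Sigma)<\varepsilon$ for every finite $\Sigma\supseteq\Sigma_0$.
\end{cor}

\begin{proof}
Choose $\lambda$ with $n=\langle\lambda,\alpha^\vee\rangle>C/\varepsilon$. Let $\Sigma_0$ consist of the nontrivial constituents of $\eta_\lambda$ and of $V_{X_D}$. Some irreducible $U$ having the weight $\lambda$ has a nonzero coefficient $a\in\Z$ in $\eta_\lambda$. By \eqref{string}, $|U|\ge n$.

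Let $\Delta$ be the simplex with vertices $0$ and $U'/|U'|$, for $U'\in\Sigma$. The numerator of $\delta(\Sigma)$ counts the lattice points of $t\Delta$. Let $\Delta'$ be obtained from $\Delta$ by replacing the vertex $U/|U|$ with $\eta_\lambda/|\eta_\lambda|$. Then
$$
\frac{\mathrm{vol}(\Delta')}{\mathrm{vol}(\Delta)}\ =\ \frac{|a|\cdot|U|}{|\eta_\lambda|}\ \ge\ \frac nC .
$$
By Proposition~\ref{blur}, every lattice point in the cone over $\Delta'$ is nonnegative on the isotropy groups of $X_D$. By Proposition~\ref{realize}, there is a fixed $\rho\in\Z\Sigma$ such that the denominator is at least the number of lattice points of $\rho+(t-|\rho|)\Delta'$. Hence $\delta(\Sigma)\le C/n<\varepsilon$.
\end{proof}

Let $\xi\ne0$ have nonnegative multiplicities at all nonzero weights, and let $l\ge1$. Define $\nu(\xi,l)$ to be the probability measure on $\hat T\otimes\R$ that gives equal mass to the points $\mu/l$, where $\mu$ runs through the nonzero weights of $\xi$ with multiplicity.

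\begin{cor}
\label{measure}
Let $G\neq1$. Every Borel probability measure on $\hat T\otimes\R$ that is invariant under $W$ and under change of sign is a weak limit of measures $\nu(\xi,l)$ with $\xi\in\cW_D$.
\end{cor}

\begin{proof}
The measures $\nu(f,l)$, where $f\neq0$ is a symmetric system without constant term, are dense among the invariant probability measures. Fix $f$ and $l$. Let $f_j$ be obtained by multiplying all weights of $f$ by $j$, and put $\eta_j:=2\Theta f_j$. Multiplication by $\Theta$ moves weights by a bounded amount, so
$$
\nu(\eta_j,\,jl)\ \longrightarrow\ \nu(f,l)\qquad\text{as } j\to\infty .
$$
For fixed $j$, Proposition~\ref{blur} gives classes $k\eta_j+\rho_j\in\cW_D$, and $\nu(k\eta_j+\rho_j,\,jl)$ tends to $\nu(\eta_j,\,jl)$ as $k\to\infty$. The weak topology on probability measures is metrizable, so a diagonal sequence gives the result.
\end{proof}

\end{document}
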